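# Equivalence of gradient flows, entropy solutions and weak solutions for general singular interactions on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonaschi, Carrillo, Di Francesco and Peletier proved that Wasserstein gradient flows, $L^2$ gradient flows and entropy solutions coincide for the two interaction kernels $\pm|x|$. We prove the equivalence for every even, locally integrable kernel that is $C^1$ and semiconvex on the half-line, with an external potential and without growth restrictions. This includes the logarithmic, Riesz and Morse kernels. We also show that the entropy condition is equivalent to the absence of atoms when the force at contact is repulsive, and is automatic otherwise. This gives a uniqueness theorem for distributional solutions that assumes no density, velocity field or energy inequality.

## 1. Previous results

We study probability-measure solutions of
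$$\partial_t\mu=\partial_x\big(\mu\,(W'*\mu+V')\big),\qquad t>0,\ x\in\mathbb R. \tag{1}$$
Write $F_t(x)=\mu_t((-\infty,x])$ and $X_t(s)=\inf\{x:F_t(x)>s\}$ for $0<s<1$.

For $W=\pm|x|$ and $V=0$, Theorem 3.1 of [BCDP] says that three properties are equivalent: $\mu$ is the Wasserstein gradient flow, $X$ is the $L^2$ gradient flow, and $F$ is the entropy solution of $\partial_tF\pm\partial_x(F(1-F))=0$. The proof uses explicit solutions. The authors describe the equivalence as specific to these kernels, because the flux is otherwise nonlocal.

The strongest related results known to me are the following.

**Function-valued forces.** Carrillo and Galtung [CG] extend the equivalence to pressureless Euler systems with force in $L^2(\mu)$. For kernels that are semiconvex on all of $\mathbb R$, well-posedness is proved in [CDFLS] under growth conditions. For attractive pointy kernels, James and Vauchelet [JV] identify gradient flows with duality solutions.

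**Singular repulsion.** Carrillo, Ferreira and Precioso [CFP] construct the gradient flow for logarithmic and Riesz kernels. Berman and Önnheim [BÖ] treat a class close to ours. They prove the mean-field limit and show that the gradient flow is a weak solution; see [GLM] for rates. They explicitly bypass the "delicate issue" of whether this flow is uniquely characterized as a weak solution.

**Uniqueness for special kernels.** For $W=-\log|x|$, weak solutions are unique for a class of analytic $V$ [CDG, Fo]. Uniqueness for semiconvex $V$ is stated in [LLX], but [BÖ] observe that the argument of that preprint requires further a priori regularity. Viscosity solutions for $F$ are unique for homogeneous kernels [BKM, BDLL]. Building on viscosity theory, [STV] state uniqueness for homogeneous kernels and $V=0$ among weak solutions with locally integrable density, velocity and flux. Their proof uses the estimates and the approximation scheme of the constructed solution.

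## 2. New results

Throughout we assume:

**(H)** $W$ is even, locally integrable and $C^1$ on $(0,\infty)$, and $V\in C^1(\mathbb R)$. For some $\lambda\ge0$, the function $W_\lambda=W+\lambda x^2/2$ is convex on $(0,\infty)$ and $V_\lambda=V+\lambda x^2/2$ is convex on $\mathbb R$.

Examples of $W$ are $\pm|x|$, $\pm e^{-|x|}$, $-\log|x|$, the kernels $|x|^{-\alpha}$ and $-|x|^\alpha$ for $0<\alpha<1$, the kernels $|x|^q$ for $q\geq1$, and all positive combinations of these.

Let $f=-W'$ on $(0,\infty)$. Since $f(\ell)-\lambda\ell$ is nonincreasing, we can set
$$\kappa=f(0):=f(0+)\in(-\infty,+\infty],\qquad W(0):=W(0+).$$
We write $d_p(\mu,\nu)=\|X_\mu-X_\nu\|_{L^p(0,1)}$ for the Wasserstein distances, and $\|\cdot\|$ for the norm of $L^2(0,1)$. Put
$$\Omega=\{(r,s):0<r<s<1\},\qquad \Delta\xi(r,s)=\xi(s)-\xi(r).$$

### Gradient flows

Let $K\subset L^2(0,1)$ be the cone of nondecreasing functions. Define
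$$E(X)=\iint_\Omega W(\Delta X)+\int_0^1V(X)\quad\text{on }K,$$
and $E=+\infty$ elsewhere. Thus $\mathcal E(\mu):=E(X_\mu)=\frac12\iint W(x-y)\,d\mu\,d\mu+\int V\,d\mu$.

Gradient flows are taken to be continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$. An *$L^2$ gradient flow* satisfies $-\dot X_t\in\partial E(X_t)$ for a.e. $t$. A *Wasserstein gradient flow* is a curve in $(\mathcal P_2(\mathbb R),d_2)$ such that, for every $\nu\in\mathcal P_2(\mathbb R)$ of finite energy,
$$\tfrac12\tfrac{d}{dt}d_2^2(\mu_t,\nu)\le\mathcal E(\nu)-\mathcal E(\mu_t)+\lambda d_2^2(\mu_t,\nu)\quad\text{for a.e. }t. \tag{2}$$
This is the variational form of the subdifferential definition used in [BCDP]; see [AGS, Theorem 11.1.4].

### Weak solutions

A *weak solution* is a narrowly continuous curve $(\mu_t)_{t\ge0}$ of probability measures with two properties. First,
$$A(t):=1+\iint_{y<z}\min\{z-y,1\}\,|f(z-y)|\,d\mu_t\,d\mu_t+\int|V'|\,d\mu_t\ \in L^1(0,T)\quad\text{for all }T. \tag{3}$$
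Second, $\frac d{dt}\int\phi\,d\mu_t=B_t[\phi']$ in distributions for all $\phi\in C_c^\infty(\mathbb R)$, where
$$B_t[\psi]=\iint_{y<z}f(z-y)\big(\psi(z)-\psi(y)\big)\,d\mu_t(y)\,d\mu_t(z)-\int V'\psi\,d\mu_t .$$
This is the usual symmetrized form of (1). Condition (3) makes it absolutely convergent for bounded Lipschitz $\psi$.

Call a weak solution **admissible** if either $\kappa\le0$, or $\mu_t$ has no atoms for a.e. $t$.

### Entropy solutions

Define the force transmitted across the point $x$, and across the mass level $k$, by
$$P_t(x)=\iint_{y<x<z}f(z-y)\,d\mu_t(y)\,d\mu_t(z),\qquad \Pi_t(k)=\int_0^k\!\!\int_k^1f(\Delta X_t)\,ds\,dr .$$
By (3), $P$ is locally integrable. As shown in (9) below, weak solutions satisfy $\partial_tF=\partial_xP+V'\partial_xF$.

An *entropy solution* is a weak solution such that, for every $k\in(0,1)$ and every $T$, we have $\int_0^T\!\int_0^k\!\int_k^1|f(\Delta X_t)|\,ds\,dr\,dt<\infty$ and
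$$\partial_t(F-k)^+\le\partial_x\big[\mathbf 1_{\{F>k\}}\big(P-\Pi(k)\big)\big]+V'\,\partial_x(F-k)^+\quad\text{in }\mathcal D'((0,\infty)\times\mathbb R). \tag{4}$$
For $W=\pm|x|$ and $V=0$, we have $P=\mp F(1-F)$ and $\Pi(k)=\mp k(1-k)$. In that case (4) is exactly Kruzhkov's entropy condition [Kr] for the conservation law of [BCDP].

### Statements

**Theorem 1 (equivalence).** *Assume (H) and let $\mu_0\in\mathcal P_2(\mathbb R)$. For a curve starting at $\mu_0$, the following are equivalent, and exactly one curve satisfies them.*

1. *$\mu$ is a Wasserstein gradient flow of $\mathcal E$.*
2. *$X$ is an $L^2$ gradient flow of $E$.*
3. *$\mu$ is an entropy solution.*
4. *$\mu$ is an admissible weak solution.*

**Theorem 2 (weak solutions with arbitrary initial data).** *Assume (H). No moment condition is imposed on the initial data.*

*(a) A weak solution is an entropy solution if and only if it is admissible.*

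*(b) Any two admissible weak solutions satisfy*
$$d_p(\mu_t,\nu_t)\le e^{6\lambda t}\,d_p(\mu_0,\nu_0),\qquad 1\le p\le\infty .$$

*(c) If $0\le\kappa\le\infty$, an admissible weak solution satisfies (4) with equality for a.e. $k$.*

The entropy condition in [BCDP] is stated in Oleinik's form. This form also extends.

**Theorem 3 (Oleinik condition).** *Assume (H) and $\kappa>0$. Suppose $f=f_1+f_2$, where $f_1$ is convex on $(0,\infty)$ and $f_2$ is Lipschitz with $f_2(0)=0$. Suppose also that $V'$ is Lipschitz. Let $\Lambda=\operatorname{Lip}f_2+\operatorname{Lip}V'$, and let $a$ solve*
$$\dot a=f_1(a)-\Lambda a,\qquad a(0)=0,\qquad a(t)>0\ \text{ for }t>0.$$
*Then the conditions of Theorem 1 are equivalent to:*

5. *$\mu$ is a weak solution and $F_t(x+z)-F_t(x)\le z/(2a(t))$ for all $x\in\mathbb R$ and $z,t>0$.*

For $W=-|x|$ and $V=0$ this is the optimal bound $\mu_t\le1/(2t)$. For $f(\ell)=\ell^{-1-\alpha}$ with $|\alpha|<1$ and $V=0$, it gives $\mu_t\le\frac12((2+\alpha)t)^{-1/(2+\alpha)}$.

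**Theorem 4 (uniqueness without an admissibility condition).** *Assume (H). In each case below, there is at most one narrowly continuous solution satisfying (3) for each initial probability measure.*

*(a) The equation with diffusion $\theta>0$:*
$$\frac d{dt}\int\phi\,d\mu_t=B_t[\phi']+\theta\int\phi''\,d\mu_t .$$

*(b) The Dyson equation, where $W=-\log|x|$ and the quotient equals $\phi''$ on the diagonal:*
$$\frac d{dt}\int\phi\,d\mu_t=\frac12\iint\frac{\phi'(z)-\phi'(y)}{z-y}\,d\mu_t\,d\mu_t-\int V'\phi'\,d\mu_t .$$

The theorem of [BCDP] is the case $W=\pm|x|$, $V=0$ of Theorems 1 and 3. The main new case is $\kappa>0$, especially $\kappa=\infty$, where a weak solution is not known in advance to have a velocity field. Under (H) and (3), Theorems 1, 2 and 4 settle the one-dimensional uniqueness question left aside in [BÖ], both with and without diffusion. Existence of the gradient flow and its particle approximation are essentially known, and serve here as tools.

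The key observation is that, for test functions monotone in the mass variable, the uncontrolled part of the interaction has a sign. Fatou's lemma then replaces a commutator estimate. I also use Kruzhkov's doubling of variables, Vol'pert's averaging at jumps, and Brenier's link between entropy inequalities and the cone $K$ [Bn].

## 3. A chain-rule inequality for weak solutions

Hypothesis (H) gives
$$f^-\text{ is bounded on bounded sets},\qquad f^+(\ell)\le C\ell\ \ (\ell\ge1),\qquad xV'(x)\ge-C(1+x^2). \tag{5}$$

Let $\mathcal G$ be the set of bounded functions $g:\mathbb R\times[0,1]\to\mathbb R$ that are Lipschitz in $x$, uniformly in $s$, and nonincreasing in $s$. Functions given only for $0<s<1$ are extended by monotone limits. Let $\mathcal G_c$ consist of those $g\in\mathcal G$ that vanish for large $|x|$. Put $g[X](s)=g(X(s),s)$ and
$$L(X;\xi)=\iint_\Omega f(\Delta X)\,\Delta\xi-\int_0^1V'(X)\,\xi,\qquad J_g(t_1,t_2)=\int_0^1\!\!\int_{X_{t_1}(s)}^{X_{t_2}(s)}g(x,s)\,dx\,ds .$$
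The central inequality is
$$J_g(t_1,t_2)\le\int_{t_1}^{t_2}L(X_t;g[X_t])\,dt,\qquad 0\le t_1<t_2. \tag{6}$$

For $g\in\mathcal G$, $y<z$ and $r\le s$, we have $g(z,s)-g(y,r)\le C\min\{z-y,1\}$. Use this where $f\ge0$, and use (5) and the boundedness of $g$ where $f<0$. This gives
$$f(z-y)\big(g(z,s)-g(y,r)\big)\le C_g\big(1+\min\{z-y,1\}\,|f(z-y)|\big). \tag{7}$$
The constant depends on $g$ only through its supremum norm and Lipschitz constant. If $\kappa<\infty$, then (7) also holds for the absolute value of the left side, and for $y=z$.

Suppose that (3) holds and that, if $\kappa=\infty$, $\mu_t$ is atomless for a.e. $t$. By (7), the integrands on the right of (6) have integrable upper bounds. We may therefore use Fatou's lemma in its $\limsup$ form. Moreover, whenever (6) holds with finite left side, these integrands are absolutely integrable.

**Lemma 5.** *Let $\mu$ be a weak solution and $g\in\mathcal G_c$. If $\mu_t$ is atomless for a.e. $t$, then (6) holds. If $\kappa<\infty$, then, with or without atoms,*
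$$J_g(t_1,t_2)=\int_{t_1}^{t_2}\Big(L(X_t;g[X_t])-\kappa\iint_{\Omega\cap\{\Delta X_t=0\}}\Delta g[X_t]\Big)dt. \tag{8}$$

*Proof.* **Step 1: the integrated equation.** For $\psi\in C_c^\infty$, apply the weak formulation with $\phi'=\psi-\psi(\cdot-n)$ and let $n\to\infty$. By (3) and dominated convergence,
$$-\int\psi\,(F_{t_2}-F_{t_1})\,dx=\int_{t_1}^{t_2}B_t[\psi]\,dt. \tag{9}$$

**Step 2: mollification.** Let $\rho$ be a smooth even probability density supported in $[-1,1]$. Put $\rho_\varepsilon=\varepsilon^{-1}\rho(\cdot/\varepsilon)$ and $F^\varepsilon_t=\rho_\varepsilon*F_t$. By (9), $t\mapsto F_t^\varepsilon(x)$ is absolutely continuous. Its derivative is $-B_t[\rho_\varepsilon(x-\cdot)]$, which is bounded by $C_\varepsilon A(t)$.

The substitution rule holds for absolutely continuous functions and bounded Borel integrands. Apply it for each $x$ and integrate in $x$. This gives
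$$-\int_{\mathbb R}\int_{F^\varepsilon_{t_1}(x)}^{F^\varepsilon_{t_2}(x)}g(x,s)\,ds\,dx=\int_{t_1}^{t_2}B_t[\psi_t^\varepsilon]\,dt,\qquad \psi^\varepsilon_t:=\rho_\varepsilon*\big(g(\cdot,F^\varepsilon_t(\cdot))\big). \tag{10}$$
We have $F_t^\varepsilon\to F_t$ a.e., and $\{s<F_t(x)\}=\{x>X_t(s)\}$ up to a null set. Hence the left side tends to $J_g(t_1,t_2)$.

**Step 3: the pointwise limit.** Fix $t$. By monotonicity in $s$ and the uniform Lipschitz bound, $g$ is continuous at $(x,s)$ for all $x$ and all $s$ outside a countable set.

If $y=X_t(s)$ is not an atom, then $F_t$ is continuous at $y$ and $F_t(y)=s$. Thus $\psi_t^\varepsilon(y)\to g(y,s)$ for a.e. such $s$.

If $y$ is an atom of mass $m$, then $F_t^\varepsilon(y+\varepsilon c)\to F_t(y-)+m\int_{-\infty}^c\rho$. Therefore
$$\psi_t^\varepsilon(y)\to\frac1m\int_{F_t(y-)}^{F_t(y)}g(y,s)\,ds .$$

So $\psi^\varepsilon_t\circ X_t\to\bar\xi_t$ a.e., where $\bar\xi_t$ is obtained by averaging $g[X_t]$ over each maximal interval on which $X_t$ is constant.

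**Step 4: the limit of the integrals.** The increment $\psi_t^\varepsilon(z)-\psi_t^\varepsilon(y)$ is an average over $c$ of
$$g(z+c,F^\varepsilon_t(z+c))-g(y+c,F^\varepsilon_t(y+c)).$$
Since $F_t^\varepsilon$ is nondecreasing, $f(z-y)(\psi^\varepsilon_t(z)-\psi^\varepsilon_t(y))$ obeys the bound (7), uniformly in $\varepsilon$. In the atomless case, Fatou's lemma in (10) gives (6).

If $\kappa<\infty$, dominated convergence gives
$$J_g(t_1,t_2)=\int_{t_1}^{t_2}\Big(\iint_{\Omega\cap\{\Delta X_t>0\}}f(\Delta X_t)\,\Delta\bar\xi_t-\int_0^1V'(X_t)\,\bar\xi_t\Big)dt .$$
The weights multiplying $\bar\xi_t$ are integrable and depend on $r,s$ only through $X_t(r),X_t(s)$. We may therefore replace $\bar\xi_t$ by $g[X_t]$, which proves (8). ∎

**Proposition 6.** *For a narrowly continuous curve satisfying (3), the following are equivalent.*

*(i) It is an admissible weak solution.*

*(ii) It is atomless for a.e. $t$ if $\kappa=\infty$, and it satisfies (6) for all $g\in\mathcal G_c$.*

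*(iii) It is an entropy solution.*

*Proof.* (i)⇒(ii) follows from Lemma 5, since $\Delta g[X]\le0$ wherever $\Delta X=0$.

(ii)⇒(iii). The choices $g=\pm\phi'(x)$ give the weak formulation. Next, for $0\le\varphi\in C_c^\infty$, take
$$g_k(x,s)=-\varphi(x)\mathbf 1_{\{s>k\}}.$$
By tightness, the set $\{X_t(k):t\le T\}$ is bounded. Choose $\varphi=1$ within distance $1$ of this set. On $\{r<k<s,\ \Delta X_t<1\}$, the interaction integrand in (6) equals $-f(\Delta X_t)$, so this function is absolutely integrable there. Condition (3) covers $\{\Delta X_t\ge1\}$. This proves the integrability required of an entropy solution.

Now let $\varphi\geq0$ be arbitrary. Up to one point, $\{F>k\}=(X(k),\infty)$. Fubini's theorem gives
$$\int_{X(k)}^\infty\varphi'P\,dx=\iint_\Omega f(\Delta X)\,\Delta\big[\varphi(X(\max\{\cdot,k\}))\big]=-\iint_\Omega f(\Delta X)\,\Delta g_k[X]-\varphi(X(k))\,\Pi(k).$$
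Also, $\partial_x(F-k)^+$ is the image of Lebesgue measure on $(k,1)$ under $X$. Hence the right side of (4), tested against $\varphi$, equals $L(X_t;g_k[X_t])$. Finally,
$$J_{g_k}(t_1,t_2)=\int\varphi\,\big[(F_{t_2}-k)^+-(F_{t_1}-k)^+\big]\,dx .$$
Thus (4) is equivalent to (6) for the functions $g_k$.

(iii)⇒(i). We may assume $\kappa>0$. Let $q_t(k)$ be the area of $\{r<k<s:\Delta X_t=0\}$. If $\kappa=\infty$, the integrability condition gives $q_t(k)=0$ for a.e. $t$. If $\kappa<\infty$, comparing (6) and (8) for $g_k$ gives
$$\kappa\int_{t_1}^{t_2}\varphi(X_t(k))\,q_t(k)\,dt\le0,$$
with the same conclusion. So for a.e. $t$ we have $q_t(k)=0$ for all rational $k$. At such times $X_t$ is strictly increasing, and $\mu_t$ has no atoms. ∎

This proves Theorem 2(a).

## 4. Stability: proof of Theorem 2(b)

**Step 1: removing the cutoff.** Let $\mu$ be admissible. Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $\chi_R(x)=\chi(x/R)$. For $g\in\mathcal G$ and $R\ge1$, the functions $\chi_Rg\in\mathcal G_c$ satisfy (7) with a common constant.

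Let $\beta_*(z)=\sqrt{1+z^2}-1$, and first take $g(x,s)=\beta_*'(x-X_{t_1}(s))$. The inner integral in $J_{\chi_Rg}(t_1,t_2)$ is nonnegative. Letting $R\to\infty$ in (6) gives
$$\int_0^1\beta_*(X_{t_2}-X_{t_1})\,ds\le C\int_{t_1}^{t_2}A(t)\,dt .$$
For each $\delta>0$ we have $|z|\le\delta+C_\delta\beta_*(z)$. Hence $t\mapsto X_t-X_0$ is continuous with values in $L^1(0,1)$.

For any $g\in\mathcal G$ we can now let $R\to\infty$ in (6), by dominated convergence on the left and Fatou's lemma on the right. Thus **(6) holds for all $g\in\mathcal G$.**

**Step 2: doubling the time variable.** Let $X,Y$ be the quantile functions of two admissible solutions, with $X_0-Y_0\in L^p$ and $p<\infty$. Let $\beta$ be the even function with $\beta(0)=0$ and
$$\beta'(z)=\min\{nz,\ z^{p-1},\ n\}\qquad(z>0).$$
Then $\beta$ is convex, and $\beta'$ is bounded and Lipschitz. Since $\beta'(z)/z^{2p-1}$ is nonincreasing on $(0,\infty)$, we have $z\beta'(z)\le2p\,\beta(z)$.

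Put $Z=X_t-Y_\tau$ and $D(t,\tau)=\int_0^1\beta(Z)\,ds$. By Step 1, $D$ is finite and continuous on $[0,\infty)^2$. Apply (6) to $X$ with $g=\beta'(x-Y_\tau(s))$, and to $Y$ with $g=\beta'(x-X_t(s))$. In distributions on $(0,\infty)^2$,
$$\partial_tD\le L(X_t;\beta'(Z)),\qquad \partial_\tau D\le-L(Y_\tau;\beta'(Z)).$$
The constants in (7) do not depend on $t,\tau$, and $D$ is locally bounded. So all integrands on the right are absolutely integrable, locally in $(t,\tau)$, and we may add them:
$$(\partial_t+\partial_\tau)D\le\iint_\Omega\big(f(\Delta X_t)-f(\Delta Y_\tau)\big)\,\Delta\beta'(Z)-\int_0^1\big(V'(X_t)-V'(Y_\tau)\big)\beta'(Z).$$

The increment $\Delta\beta'(Z)$ vanishes or has the sign of $\Delta Z=\Delta X_t-\Delta Y_\tau$. By (H), the right side is therefore at most
$$\lambda\iint_\Omega\Delta Z\,\Delta\beta'(Z)+\lambda\int Z\beta'(Z)=2\lambda\int Z\beta'(Z)-\lambda\int Z\int\beta'(Z).$$
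Chebyshev's inequality for similarly ordered functions gives $\int|Z|\int|\beta'(Z)|\le\int Z\beta'(Z)$. Consequently
$$(\partial_t+\partial_\tau)D\le6\lambda p\,D .$$

Mollifying in $(t,\tau)$, integrating along the diagonal and using continuity gives $D(t,t)\le e^{6\lambda pt}D(0,0)$. As $n\to\infty$, $\beta$ increases to $|z|^p/p$. This proves the estimate for $p<\infty$, and letting $p\to\infty$ gives the remaining case. ∎

## 5. Proof of Theorem 1

### 5.1 The gradient flows

We use two standard facts about proper, convex, lower semicontinuous functionals on a Hilbert space.

**(F1)** If $X_0\in\overline{\operatorname{dom}\Phi}$, then $\dot X+\partial\Phi(X)\ni2\lambda X$ has a unique solution starting at $X_0$ that is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$. It is also the unique solution of the variational inequality (2) for $\Phi-\lambda\|\cdot\|^2$ and the Hilbert distance. See [Bz, Chapter III] and [AGS, Theorem 4.0.4].

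**(F2)** Suppose $\Phi_N\to\Phi$ in the sense of Mosco: the $\liminf$ inequality holds along weakly convergent sequences, and strongly convergent recovery sequences exist. Let $h\in L^2(0,T;H)$, where $H$ is the Hilbert space. If the initial data lie in the closures of the respective domains and converge, then the solutions of $\dot u+\partial\Phi_N(u)\ni h$ converge uniformly on $[0,T]$ to the solution for $\Phi$. See [At, Theorem 3.66] and [Bz, Théorème 3.16].

Fact (F2) also applies to the solutions $X^N,X$ in (F1). Indeed, take $h=2\lambda X$ and call the resulting solutions $u^N$. Then $u^N\to X$ and $\|X^N_t-u^N_t\|\le2\lambda\int_0^t\|X^N-X\|$, so Gronwall's lemma gives $X^N\to X$.

In our setting, on $K$,
$$\Phi(X):=E(X)+\lambda\|X\|^2=\iint_\Omega W_\lambda(\Delta X)+\int V_\lambda(X)+\frac\lambda2\Big(\int X\Big)^2. \tag{11}$$
This functional is convex. It is lower semicontinuous by Fatou's lemma, after subtracting affine minorants from $W_\lambda$ and $V_\lambda$.

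Its domain is dense in $K$. For $X\in K$, the functions $\max\{-n,\min\{X(s),n\}\}+s/n$ converge to $X$. They are bounded and have increments at least $(s-r)/n$, so they have finite energy by convexity and local integrability of $W_\lambda$.

The map $\mu\mapsto X_\mu$ is an isometry of $\mathcal P_2(\mathbb R)$ onto $K$. By (F1), conditions 1 and 2 are therefore equivalent and determine exactly one curve $X$.

We will show that this curve satisfies (3) and Proposition 6(ii). It then satisfies conditions 3 and 4. By Theorem 2(a,b), no other curve satisfies either condition, and Theorem 1 follows.

### 5.2 Particle approximation

Let $I_i=[\frac{i-1}N,\frac iN)$, and let $K_N\subset K$ consist of the functions that are constant on each $I_i$. Put $\Omega_N=\bigcup_{i<j}I_i\times I_j$. Define $E_N,\Phi_N,L_N$ by replacing $\Omega$ with $\Omega_N$ and $K$ with $K_N$. Formula (11) remains valid, because $\Delta X=0$ on $\Omega\setminus\Omega_N$ for $X\in K_N$.

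Then $\Phi_N\to\Phi$ in the sense of Mosco. A weakly convergent sequence of monotone functions converges a.e., so Fatou's lemma gives the $\liminf$ inequality as above. By Jensen's inequality, cell averages form a recovery sequence.

Let $X^N$ be the gradient flow of $E_N$ starting from the cell averages of $X_0$. By (F2), $X^N\to X$ in $C([0,T];L^2)$. By monotonicity, $X^N_t\to X_t$ a.e. for every $t$.

At a.e. time, taking one-sided derivatives in the subdifferential inequality gives
$$\langle\dot X^N,h\rangle\ge L_N(X^N;h)\quad\text{whenever }X^N+\varepsilon h\in K_N\text{ for small }\varepsilon>0. \tag{12}$$
Let $e=i/N$ on $I_i$. If $\kappa=\infty$, the choice $h=e$ shows that the $N$ values of $X^N_t$ are distinct for a.e. $t$. Thus all terms in (12) are finite.

### 5.3 Uniform integrability

For $0<u\le1$, put $\omega(u)=\sup_{u\le\ell\le1}\ell f^+(\ell)$. Convexity gives $\ell f(\ell)\le2W_\lambda(\ell/2)+C$ on $(0,1]$, and hence $\omega(u)\le2|W(u/2)|+C$. So $\omega$ is nonincreasing and integrable.

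On $\Omega_N$, write $\ell=\Delta X^N_t$ and $w=\Delta e\in(0,1)$. For $0<\varepsilon\le1$, (5) gives
$$\ell f^+(\ell)\le\varepsilon wf^+(\ell)+\omega(\varepsilon w)\mathbf 1_{\{\varepsilon w<\ell\}}+C\ell^2. \tag{13}$$
Each value $w=m/N$ is taken on a set of area at most $1/N$. Hence, for $0<\delta\le1$,
$$\iint_{\Omega_N}\omega(\varepsilon w)\mathbf 1_{\{\varepsilon w<\delta\}}\le\frac1\varepsilon\int_0^\delta\omega. \tag{14}$$

Taking $h=e-X^N$ in (12) yields
$$-\frac12\frac d{dt}\|X^N-e\|^2\ge\iint_{\Omega_N}f(\ell)(w-\ell)+\int V'(X^N)(X^N-e).$$
By (5), and by (13) with $\varepsilon=1/2$,
$$f(\ell)(w-\ell)\ge\tfrac12wf^+(\ell)+\tfrac12\ell f^-(\ell)-\omega(w/2)-C(1+\ell^2),$$
$$V'(x)(x-e)\ge\tfrac12|xV'(x)|-C(1+x^2).$$
The norms $\|X_t^N\|$ are bounded on $[0,T]$, uniformly in $N$. Integrating in time gives
$$\int_0^T\Big(\iint_{\Omega_N}\big(wf^+(\ell)+\ell f^-(\ell)\big)+\int|X^NV'(X^N)|\Big)dt\le C_T. \tag{15}$$
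(For Riesz kernels, a bound on the first term appears in [GLM].)

It follows that $V'(X^N)$ is uniformly integrable on $(0,T)\times(0,1)$. The functions $\min\{\ell,1\}|f(\ell)|\mathbf 1_{\Omega_N}$ are uniformly integrable on $(0,T)\times\Omega$, for the following reasons.

- They are uniformly bounded on $\{\delta\le\ell\le R\}$.
- By (5) and (15), their integrals over $\{\ell>R\}$ are at most $C/R$.
- By (13)–(15), their integrals over $\{\ell<\delta\}$ are at most $C\delta+C\varepsilon+T\varepsilon^{-1}\int_0^\delta\omega$. This is small if we choose first $\varepsilon$ and then $\delta$.

Fatou's lemma now gives (3) for the limit $X$. It also gives $\int_0^T\iint_\Omega(s-r)f^+(\Delta X_t)<\infty$. If $\kappa=\infty$, the limit is therefore atomless for a.e. $t$.

### 5.4 Passage to the limit

Let $g\in\mathcal G_c$, and let $g_N$ be obtained by averaging $g(x,\cdot)$ over each cell. The function $X^N-\varepsilon g_N[X^N]$ is nondecreasing for small $\varepsilon$. So (12), with $h=-g_N[X^N]$, gives
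$$\int_0^1\!\!\int_{X^N_{t_1}(s)}^{X^N_{t_2}(s)}g\,dx\,ds=\int_{t_1}^{t_2}\langle\dot X^N,g_N[X^N]\rangle\,dt\le\int_{t_1}^{t_2}L_N(X^N;g_N[X^N])\,dt .$$
We have $g_N[X^N]\to g[X]$ a.e. By (7) and §5.3, the integrands on the right have uniformly integrable upper bounds. Fatou's lemma yields (6), which completes the proof of Theorem 1. ∎

## 6. The Oleinik condition: proof of Theorem 3

The function $G(u)=f_1(u)-\Lambda u$ is locally Lipschitz on $(0,\infty)$. It satisfies $G(0+)=\kappa>0$, and $G^+$ grows at most linearly at infinity. Thus $a$ is well defined for all times by $t=\int_0^{a(t)}du/G(u)$.

Condition 5 clearly implies condition 4. For the converse we estimate the smallest gap between the values $x_1\le\dots\le x_N$ of $X^N$. Estimates of this kind for the logarithmic kernel appear in [FIM, MPP]. Set
$$v_i=\frac1N\sum_{j<i}f(x_i-x_j)-\frac1N\sum_{j>i}f(x_j-x_i)-V'(x_i).$$

**The particles are distinct at a.e. time.** For $\kappa=\infty$ this was shown in §5.2. For $\kappa<\infty$, suppose that $x_i=\dots=x_j$, with $i<j$, is a maximal cluster at a time where $X^N$ is differentiable and (12) holds. The choices $h=\mathbf 1_{I_j}$ and $h=-\mathbf 1_{I_i}$ give
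$$\dot x_j-\dot x_i\ge v_j-v_i=2(j-i)\kappa/N>0 .$$
This is impossible at a zero of the nonnegative function $x_j-x_i$. Consequently (12) gives $\dot x_i=v_i$ a.e.

**The smallest gap.** Let $\gamma=\min_i(x_{i+1}-x_i)$. At a.e. time, $\dot\gamma=v_{i+1}-v_i$ for a minimizing index $i$. The odd extension of $f_2$ has the same Lipschitz constant as $f_2$, so $f_2$ and $V'$ together contribute at least $-\Lambda\gamma$.

Put $b(u)=f_1(u+\gamma)-f_1(u)$, which is nondecreasing by convexity. The contribution of $f_1$ to $N\dot\gamma$ is
$$2f_1(\gamma)+\sum_{j<i}b(x_i-x_j)+\sum_{j>i+1}b(x_j-x_{i+1}).$$
All gaps are at least $\gamma$, so this is at least
$$2f_1(\gamma)+\sum_{m=1}^{i-1}b(m\gamma)+\sum_{m=1}^{N-i-1}b(m\gamma)=f_1(i\gamma)+f_1((N-i)\gamma)\ge2f_1(N\gamma/2).$$
Thus $u=N\gamma/2$ satisfies $\dot u\ge G(u)$ a.e.

If $t_0>0$ and $u(t_0)>0$, then $u(t)>a(t-t_0)$ for all $t\ge t_0$. Indeed, a first contact would occur at a positive value, near which $G$ is Lipschitz, and Gronwall's lemma excludes it. Letting $t_0\downarrow0$ gives $u\ge a$.

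As $N\to\infty$, we obtain $X_t(s)-X_t(r)\ge2a(t)(s-r)$ for $r<s$. This is the bound in condition 5. ∎

## 7. Conservation of entropy: proof of Theorem 2(c)

For local conservation laws, continuous weak solutions dissipate no entropy [Da]. For $0\le\kappa<\infty$, our claim follows directly from (8).

Let $\kappa=\infty$. We show that the one-sided inequality (6) itself supplies a cubic bound, analogous to the one in [CET], which forces equality. Taking $g(x,s)=-s$ in (6), as permitted by §4, gives
$$\int_0^T\iint_{y<z}|f(z-y)|\,\mu_t((y,z])\,d\mu_t(y)\,d\mu_t(z)\,dt<\infty. \tag{16}$$

For an atomless probability measure $\mu$, define
$$S(h,c)=\iint_{0<z-y<h}\mu((y+c,z+c])\,d\mu(y)\,d\mu(z).$$
Let $m_j=\mu([jh,(j+1)h))$ and $n=\lfloor c/h\rfloor$. Pairs lying in the same cell give $S(h,0)\ge\frac16\sum_j m_j^3$. By Hölder's inequality,
$$S(h,c)\le\sum_jm_j(m_j+m_{j+1})(m_{j+n}+m_{j+n+1}+m_{j+n+2})\le6\sum_jm_j^3\le36\,S(h,0). \tag{17}$$

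By the layer-cake formula, the comparison $S(h,c)\le36\,S(h,0)$ persists when $\mathbf 1_{\{z-y<h\}}$ is replaced by a nonnegative nonincreasing weight in $z-y$. For small $\delta$, we use the weight $(f(\ell)-\lambda\ell)\mathbf 1_{\{\ell<\delta\}}$. On $(0,\delta)$ it lies between $f/2$ and $f$.

Now take $g(x,s)=-\varphi(x)s$ in (10), with $0\le\varphi\in C_c^\infty$. Then
$$|\psi_t^\varepsilon(z)-\psi_t^\varepsilon(y)|\le C(z-y)+C\int(\rho_\varepsilon*\rho_\varepsilon)(c)\,\mu_t((y+c,z+c])\,dc .$$
By (17), the pairs with $z-y<\delta$ contribute to the right side of (10), in absolute value, at most
$$C\int_0^T\iint_{0<z-y<\delta}f(z-y)\big(z-y+\mu_t((y,z])\big)\,d\mu_t\,d\mu_t\,dt .$$
This bound is independent of $\varepsilon$, and it tends to $0$ with $\delta$ by (3) and (16). Dominated convergence applies to the remaining pairs. Hence (6) is an equality for this $g$.

Since $g=\int_0^1g_k\,dk$ and (6) holds for each $g_k$, it is an equality for a.e. $k$. The interchange of integrals is justified by (7). Taking an exhausting sequence of functions $\varphi$ and times $T$, we conclude that the nonnegative defect measure in (4) vanishes for a.e. $k$. ∎

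## 8. Proof of Theorem 4

Both equations add a term $\int\psi'\,dQ_t$ to $B_t[\psi]$. In case (a), $Q_t=\theta\mu_t$. In case (b), $Q_t=\frac12\sum_y\mu_t(\{y\})^2\delta_y$. Since $0\le Q_t\le C\mu_t$, the proofs of (9) and (10) remain valid with this term included.

Write $\mu^\varepsilon=\rho_\varepsilon*\mu$ and $Q^\varepsilon=\rho_\varepsilon*Q$. For $g=-\varphi(x)s$ with $0\le\varphi\in C_c^\infty$, we have $(\psi^\varepsilon)'\le C-\rho_\varepsilon*(\varphi\mu^\varepsilon)$. So (7) and (10) give
$$\sup_{\varepsilon>0}\int_0^T\!\!\int\varphi\,\mu_t^\varepsilon\,Q_t^\varepsilon\,dx\,dt<\infty. \tag{18}$$

**Case (b).** Suppose $\mu_t$ has an atom of mass $m$ at a point $y$ with $\varphi(y)>0$. The inner integral in (18) is then at least $\frac{m^3}2\int\varphi(y+c)\rho_\varepsilon(c)^2\,dc$, which tends to infinity. By Fatou's lemma, $\mu_t$ is atomless for a.e. $t$. Hence $Q_t=0$ a.e., $\mu$ is an admissible weak solution, and Theorem 2(b) applies.

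**Case (a).** By (18), $\mu$ has a density in $L^2_{\rm loc}$. For a.e. $(t,s)$, the function $F_t$ is therefore differentiable at $X_t(s)$, with derivative $1/X_t'(s)\in(0,\infty)$. Here $X_t'$ denotes the pointwise derivative in $s$.

Let $X_t^\varepsilon$ be the quantile function of $\mu_t^\varepsilon$. Since $|X^\varepsilon_t-X_t|\le\varepsilon$ and $\mu_t^\varepsilon=\rho_\varepsilon'*F_t$, this differentiability gives
$$\mu_t^\varepsilon(X_t^\varepsilon(s))\to1/X_t'(s)\quad\text{a.e.}$$

Take $g(x,s)=\chi_R(x)\beta_*'(x-Y(s))$ with $Y$ nondecreasing. The distributional derivative of $x\mapsto g(x,F^\varepsilon_t(x))$ is bounded above, so its singular part is nonpositive. Discard that part and substitute $s=F_t^\varepsilon(x)$. This gives
$$\int(\psi^\varepsilon_t)'\,d\mu_t\le\frac CR+\int_0^1\chi_R(X_t^\varepsilon)\,\beta_*''(X_t^\varepsilon-Y)\big(1-Y'\,\mu_t^\varepsilon(X_t^\varepsilon)\big)\,ds .$$
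The last integrand is at most $1$. So we can apply Fatou's lemma as $\varepsilon\to0$, and then let $R\to\infty$ exactly as in Step 1 of §4. We obtain the $L^1$ continuity of $X_t-X_0$. We also obtain (6) for $g=\beta_*'(x-Y(s))$, with the term
$$\theta\int_0^1\beta_*''(X_t-Y)\Big(1-\frac{Y'}{X_t'}\Big)ds$$
added to $L$.

Now repeat Step 2 of §4 for two solutions with the same initial datum. Use $\beta=\beta_*$, which satisfies $z\beta_*'\le2\beta_*$. The two additional terms sum to
$$\theta\int_0^1\beta_*''(Z)\Big(2-\frac{Y_\tau'}{X_t'}-\frac{X_t'}{Y_\tau'}\Big)ds\le0 .$$
Therefore $D(t,t)\le e^{6\lambda t}D(0,0)=0$. ∎

## 9. Sharpness of the hypotheses

**Admissibility is needed whenever $\kappa>0$.** For $V=0$, the measure $\delta_0$ is a stationary weak solution. By Theorem 1 it is not the gradient flow.

**Semiconvexity is necessary for (2).** Let $V=0$, and let $W$ be even, locally integrable and $C^1$ off the origin. Suppose (2) has a solution from every initial datum. By the theorem of Daneri and Savaré [DS], $\mathcal E$ is then $(-2\lambda)$-convex along every geodesic.

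Consider the geodesic $c\mapsto\frac12(\rho_\varepsilon+\rho_\varepsilon(\cdot-c))$ for $c>2\varepsilon$. Along it, the energy is a constant plus $\frac14(W*\rho_\varepsilon*\rho_\varepsilon)(c)$. Letting $\varepsilon\to0$ shows that $W$ is semiconvex on $(0,\infty)$. Within this regularity class, Theorem 1 therefore covers every kernel that generates a gradient flow in the sense of (2).

**Without semiconvexity, entropy solutions can be nonunique.** Take $V=0$ and $f(\ell)=\ell^\alpha$ with $0<\alpha<1$, so that $\kappa=0$. Both $\delta_0$ and
$$\tfrac12\big(\delta_{-c(t)/2}+\delta_{c(t)/2}\big),\qquad c(t)=((1-\alpha)t)^{1/(1-\alpha)},$$
are weak solutions starting from $\delta_0$. Both satisfy (4), because the proof of (8) requires only local boundedness of $f$.

**The atom criterion can fail for potentials with corners.** Take $W=-|x|$ and $V=|x|$. Then $E(X)=\int_0^1\big(|X|-(2s-1)X\big)\,ds\ge0=E(0)$. Hence $\delta_0$ is a stationary gradient flow, although $\kappa=1$.
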